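# A Short Proof of the Minimax Bounds for Network Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kandiros, Harshaw and Sävje (2026) bound the minimax risk of a network experiment from below by the independence numbers and degrees of its conflict graph, and from above by that graph's largest eigenvalue and average degree. We give a short, self-contained proof of these bounds for every moment restriction $q\in[2,\infty]$. All the lower bounds follow from one inequality, obtained from Laplace's rule of succession. The upper bounds follow from playing a fair game on each edge of the conflict graph, which yields an unbiased estimator whose variance is exactly a Laplacian quadratic form. Every constant improves, and the one in the upper bound becomes best possible.

## 1 Introduction

When the subjects of an experiment interact through a network, the treatment given to one of them limits what can be observed about the others. These limits determine how precisely a causal effect can be estimated, even when the experimenter is free to choose both the design and the estimator.

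Kandiros, Harshaw and Sävje (2026), henceforth KHS, quantify this through the *conflict graph* $\mathcal H$, which joins two potential outcomes when no assignment reveals both. Their lower bounds use Le Cam's method, a total variation estimate for sampling without replacement, and a case analysis with design-dependent mixtures and tuned thresholds. Their upper bounds use an importance ordering of the vertices, estimates of joint exposure probabilities, and separate norm bounds for three pieces of a covariance matrix.

In this paper, we prove the same results without any of these steps. We first state the case of second moments.

**Main Result.** *For any network on $n$ subjects and any contrastive effect, the minimax risk under second moment restrictions satisfies*
$$
\frac19\max\left(\frac1{\alpha(\mathcal H)},\frac{\sqrt{d^*(\mathcal H)}}{n}\right)\;\le\;\mathcal R_2\;\le\;\frac4n\,\min_S\big(\lambda(\mathcal H-S)+|S|\big).
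$$

Here $\alpha$ is the independence number, $\lambda$ is the largest adjacency eigenvalue, and $S$ ranges over sets of vertices. The critical degree $d^*$ is defined in Section 3.3. We prove the full versions of these bounds, for all $q$ and all vertex subsets:

| Bound | In KHS | Their constant | Here | Our constant |
|---|---|---|---|---|
| Global lower | Theorem 3.2 | $1.05\cdot10^{-5}$ | Theorem 3.2 | $1/9$ |
| Local lower | Theorem 3.4, Corollary 3.5 | $6.6\cdot10^{-7}$ | Theorem 3.3, Corollary 3.4 | $1/9$ |
| Upper | Theorems 4.1, 4.2 | $8.92$ | Theorems 4.1, 4.2 | $4$ |

The proof rests on two exact second moment calculations. The first shows that a procedure with small risk must observe a fair part of every large set of potential outcomes. Applied to one set, this is the global bound. Applied to a set and to the neighborhoods of its vertices, it is the local bound. The second calculation produces random weights that are supported on an independent set and are uncorrelated at non-adjacent vertices.

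### 1.1 Illustration of Main Results

The bounds of KHS for the direct treatment effect (DTE) and the global average treatment effect (GATE) now hold with moderate constants. Let $G^2$ join the subjects at distance one or two in the network $G$, and let $\bar d$ denote average degree. The following corollary is derived in the appendix.

**Corollary 1.1.** *For every network $G$,*
$$
\max\left(\frac1{9\alpha(G)},\frac{\sqrt{\bar d(G)}}{16n}\right)\le\mathcal R_2^{\rm DTE}\le\frac{8\lambda(G)+4}{n},
\qquad
\frac{\sqrt{\bar d(G^2)}}{16n}\le\mathcal R_2^{\rm GATE}\le\frac{4\lambda(G^2)+4}{n}.
$$

### 1.2 Related Work

The conflict graph and the rate $\lambda(\mathcal H)/n$ originate with Kandiros, Pipis, Daskalakis and Harshaw (2024), whose design orders the vertices by a leading eigenvector. The minimax formulation and the form of the bounds are due to KHS. We also keep several of their ideas: hiding outcomes of size $(n/|T|)^{1/q}$ on a set $T$, noting that an often observed vertex has an often unobserved neighborhood, interpolating through $\lambda^{2/q}d_v^{1-2/q}$, and deleting vertices to trade variance for bias.

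The closest subsequent work is Karwa and Airoldi (2026). They derive Bayes lower bounds for general exposure mappings from the probability that a set of outcomes is jointly missing, and they recover the global bound for $q=\infty$. They do not study finite $q$ or the spectral upper bound. For experiments without interference, Sudijono, Dobriban and Tchetgen Tchetgen (2026) determine the minimax risk to second order.

Both of our calculations have precedents. Beta-binomial priors are classical in minimax survey sampling (Hodges and Lehmann, 1982), and we use the uniform one. The game in Section 4 is a step of the pivotal method of Deville and Tillé (1998). Played along the edges of a graph, it is the *compulsive gambler process* of Aldous, Lanoue and Salez (2015). They note that it ends on an independent set and, in their Section 2.5, compute its second moments for equal initial fortunes. Our Lemma 4.3 is a weighted, discrete-time version of that computation. Our contribution is to use this process as an experimental design, and to reduce all the lower bounds to Proposition 3.1.

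## 2 The Minimax Problem for Network Experiments

### 2.1 Preliminaries: Model and Estimands

We work in the setting of KHS. Let $G$ be a graph on $[n]$, and let $\widetilde N(i)$ consist of $i$ and its neighbors. An assignment $z\in\{0,1\}^n$ gives subject $i$ the *exposure* $h_i(z)=\{j\in\widetilde N(i):z_j=1\}$. The outcome $y_i(z)$ depends on $z$ only through this exposure, so we also write $y_i(e)$ for the outcome under exposure $e$.

A *contrastive effect* specifies two distinct exposures $e_{i,0},e_{i,1}\subseteq\widetilde N(i)$ for each subject and equals
$$
\tau(y)=\frac1n\sum_{i=1}^n\big(y_i(e_{i,1})-y_i(e_{i,0})\big).
$$
The DTE has $e_{i,1}=\{i\}$, the GATE has $e_{i,1}=\widetilde N(i)$, and both have $e_{i,0}=\emptyset$.

For $q\in[2,\infty]$, the model $\mathcal M_q$ consists of the $y$ for which both vectors $(y_i(e_{i,k}))_{i\in[n]}$, $k=0,1$, have $\ell_q$ norm at most $n^{1/q}$. Throughout, $G$, $\tau$, $q$ and $n\ge1$ are arbitrary, and
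$$
r=2-2/q\in[1,2].
$$

### 2.2 Minimax Risk

A *procedure* consists of a distribution $\mathcal D$ for the assignment $Z$ and an estimator $\hat\tau(Z,y(Z))$. The minimax risk is
$$
\mathcal R_q=\inf_{\mathcal D,\hat\tau}\ \sup_{y\in\mathcal M_q}\mathrm E\big[(\hat\tau-\tau(y))^2\big].
$$
In upper bounds, the estimator may also use the auxiliary randomness that generated $Z$. Indeed, averaging over that randomness given $Z$ preserves the mean and, by Jensen's inequality, does not increase the risk.

### 2.3 Conflict Graph

Let $V=[n]\times\{0,1\}$. An assignment $z$ *reveals* the set $R_z=\{(i,k):h_i(z)=e_{i,k}\}$. The conflict graph $\mathcal H$ has vertex set $V$, and two vertices are adjacent when no $R_z$ contains both. We write $N(v)$ and $d_v$ for the neighborhood and degree of $v$. Since $(i,0)$ and $(i,1)$ are adjacent, $d_v\ge1$ and $|R_z|\le n$.

Every $R_z$ is independent. Conversely, every independent set $I$ lies in some $R_z$: treat exactly the subjects in $\bigcup_{(i,k)\in I}e_{i,k}$. To check this, let $(i,k)\in I$ and suppose that $j\in\widetilde N(i)$ is treated, say $j\in e_{i',k'}$ with $(i',k')\in I$. Some assignment reveals both vertices. That assignment treats $j$, so $j\in e_{i,k}$. Hence $h_i(z)=e_{i,k}$.

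We absorb the signs by setting $x_{(i,k)}=(2k-1)\,y_i(e_{i,k})$. For $y\in\mathcal M_q$,
$$
\tau=\frac1n\sum_{v\in V}x_v,\qquad \|x\|_q\le(2n)^{1/q}. \tag{1}
$$
In the other direction, any $x\in\mathbb R^V$ with $\|x\|_q\le n^{1/q}$ defines a member of $\mathcal M_q$ once the outcomes at all other exposures are set to zero. For these members, the data under $z$ depend on $x$ only through $(x_v)_{v\in R_z}$.

## 3 Lower Bounds on the Minimax Risk

In this section, we prove one inequality for an arbitrary procedure and then read off the global and local bounds. Fix a procedure with finite maximum risk over $\mathcal M_q$, and write that risk as $\rho/n^r$. It suffices to bound $\rho$ from below.

### 3.1 A Bayes Inequality for Design-Based Inference

**Proposition 3.1.** *For every nonempty $T\subseteq V$,*
$$
|T|^r\;\mathrm E\left[\frac1{|R_Z\cap T|+2}\right]\le3\rho .
$$

*Proof.* Let $t=|T|$ and $K=|R_Z\cap T|$. Independently of $Z$, draw $\theta$ uniformly from $[0,1]$, and then draw independent Bernoulli$(\theta)$ bits $B_v$ for $v\in T$. Put $x_v=(n/t)^{1/q}(2B_v-1)$ on $T$ and $x_v=0$ elsewhere. Since $\|x\|_q=n^{1/q}$, this is a prior on $\mathcal M_q$. With $B=\sum_{v\in T}B_v$, we have
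$$
\tau=\frac2n\Big(\frac nt\Big)^{1/q}B+\text{constant}.
$$

Condition on a value of $Z$ with $K=k$. The estimate is then a function of the $k$ revealed bits. Let $\mathcal F$ be the $\sigma$-field they generate and $J$ their sum. The posterior of $\theta$ is Beta$(J+1,k-J+1)$, whose mean is $(J+1)/(k+2)$. Since $\mathrm E[\theta(1-\theta)]=1/6$ and $\mathrm E[(1-2\theta)^2]=1/3$,
$$
\mathrm E\operatorname{Var}(\theta\mid\mathcal F)=\mathrm E\Big[\Big(\frac{J+1}{k+2}-\theta\Big)^2\Big]=\frac{\mathrm E[k\theta(1-\theta)+(1-2\theta)^2]}{(k+2)^2}=\frac1{6(k+2)}.
$$
Given $\theta$ and $\mathcal F$, the hidden sum $B-J$ is Binomial$(t-k,\theta)$. By the law of total variance,
$$
\mathrm E\operatorname{Var}(B\mid\mathcal F)=\frac{t-k}6+\frac{(t-k)^2}{6(k+2)}=\frac{(t+2)^2}6\Big(\frac1{k+2}-\frac1{t+2}\Big).
$$
No function of the revealed bits has mean squared error below $\mathrm E\operatorname{Var}(\tau\mid\mathcal F)$, and the maximum risk is at least the risk averaged over the prior. Averaging over $Z$ therefore gives
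$$
\frac32\rho\ \ge\ t^r\Big(\frac{t+2}t\Big)^2\Big(\mathrm E\Big[\frac1{K+2}\Big]-\frac1{t+2}\Big)\ \ge\ t^r\,\mathrm E\Big[\frac1{K+2}\Big]-\frac{t^r}{t+2}, \tag{2}
$$
where the second step uses $K\le t$.

To bound the subtracted term, apply the first inequality in (2) to the set $V$, which has $2n$ vertices of which at most $n$ are revealed:
$$
\frac32\rho\ \ge\ \frac{(n+1)^2}{n(n+2)}\cdot\frac{(2n)^r}{2n+2}\ \ge\ \frac{t^r}{t+2}.
$$
The last step holds because $t\le2n$ and $t^r/(t+2)$ is increasing for $r\ge1$. Adding this inequality to (2) proves the claim. ∎

### 3.2 Lower Bound using Global Information

Let $\mathcal H[T]$ denote the subgraph induced by $T$.

**Theorem 3.2.** *For every nonempty $T\subseteq V$,*
$$
\mathcal R_q\ge\frac1{9\,\alpha(\mathcal H[T])}\Big(\frac{|T|}n\Big)^{2-2/q}.
$$

*Proof.* The set $R_Z\cap T$ is independent, so $|R_Z\cap T|+2\le3\alpha(\mathcal H[T])$. Apply Proposition 3.1. ∎

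### 3.3 Lower Bound using Local Information

Following KHS, define the generalized harmonic mean degree of $T$ by
$$
d_{\rm harm}(T)=|T|\Big/\Big(\sum_{v\in T}d_v^{-r}\Big)^{1/r}.
$$

**Theorem 3.3.** *For every nonempty $T\subseteq V$,*
$$
\mathcal R_q\ge\frac1{9\,n^{2-2/q}}\,\min\Big(|T|,\sqrt{d_{\rm harm}(T)}\Big)^{2-2/q}.
$$

This implies the bound of KHS, which has the smallest degree in $T$ as a third term in the minimum and assumes $n,|T|\ge5$.

*Proof.* Let $\pi_v=\Pr(v\in R_Z)$. When $v$ is revealed, no vertex of $N(v)$ is. Proposition 3.1 applied to $N(v)$ thus gives $d_v^r\pi_v/2\le3\rho$, that is, $\pi_v\le6\rho\,d_v^{-r}$. Now apply the proposition to $T$ and use Jensen's inequality:
$$
|T|^r\le3\rho\Big(2+\sum_{v\in T}\pi_v\Big)\le6\rho+18\rho^2\,\frac{|T|^r}{d_{\rm harm}(T)^r}.
$$
Let $M=\min(|T|,\sqrt{d_{\rm harm}(T)})^r$. Dividing by $|T|^r$ yields $1\le6(\rho/M)+18(\rho/M)^2$. If $\rho\le M/9$, the right side is at most $8/9$. Hence $\rho>M/9$. ∎

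The *critical degree* $d_q^*$ is the largest integer $k\ge1$ for which
$$
|\{v:d_v\ge k\}|\ge k^{r/(r+1)}=k^{(2q-2)/(3q-2)},
$$
and $d^*=d_2^*$. This is the definition that KHS give in words. Their displayed formula never gives a larger value, so the next bound covers it too. For $q=\infty$, exponents are read as limits.

**Corollary 3.4.** *We have*
$$
\mathcal R_q\ge\frac{(d_q^*)^{\frac{4(q-1)^2}{q(3q-2)}}}{9\,n^{2-2/q}}.
$$

*Proof.* Let $k=d_q^*$ and $T=\{v:d_v\ge k\}$. Then $|T|\ge k^{r/(r+1)}$ and $d_{\rm harm}(T)\ge k|T|^{1-1/r}\ge k^{2r/(r+1)}$. Theorem 3.3 gives $9n^r\mathcal R_q\ge k^{r^2/(r+1)}$, which is the claim. ∎

## 4 Upper Bounds on the Minimax Risk

In this section, we construct one procedure that attains both upper bounds. For a graph $F$, write
$$
\Lambda_q(F)=\lambda(F)^{2/q}\,\bar d(F)^{1-2/q},
$$
with $\Lambda_q(F)=0$ if $F$ has no edges.

**Theorem 4.1.** *There is an unbiased procedure with maximum risk at most $4\Lambda_q(\mathcal H)/n$.*

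**Theorem 4.2.** *Let $Q_q(S,\mathcal H)=\Lambda_q(\mathcal H-S)+|S|^{2-2/q}/n^{1-2/q}$. Then*
$$
\mathcal R_q\le\frac4n\,\min_{S\subseteq V}Q_q(S,\mathcal H).
$$

### 4.1 A Fair Game on the Edges

Let $F=(U,E)$ be a graph with positive vertex weights $w_v$. Give each vertex the initial fortune $m_v=w_v$, and visit each edge once, in any fixed order. At the edge $uv$, do nothing if either fortune is zero. Otherwise one endpoint takes both fortunes, and the winner is $u$ with probability $m_u/(m_u+m_v)$.

**Lemma 4.3.** *The final fortunes are supported on an independent set. They satisfy $\mathrm E[m_v]=w_v$ and, for all $f\in\mathbb R^U$,*
$$
\operatorname{Var}\Big(\sum_{v\in U}f_vm_v\Big)=\sum_{uv\in E}w_uw_v(f_u-f_v)^2 .
$$

*Proof.* Each game is fair, so each fortune is a martingale and $\mathrm E[m_v]=w_v$.

If $u$ and $v$ are adjacent, one of them has fortune zero after their edge is visited, and a zero fortune stays zero. Thus the final support is independent, and $\operatorname{Cov}(m_u,m_v)=-w_uw_v$.

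If $u$ and $v$ are distinct and non-adjacent, each game changes at most one of their fortunes. Thus $m_um_v$ is also a martingale, and $\operatorname{Cov}(m_u,m_v)=0$.

Finally, the total fortune is constant, so each row of the covariance matrix sums to zero. This forces $\operatorname{Var}(m_u)=\sum_{v\sim u}w_uw_v$. Expanding the variance gives the formula. ∎

### 4.2 Unbiased Statistical Procedures

Fix $S\subseteq V$ and let $F=\mathcal H-S=(U,E)$. In this subsection, adjacency, the degrees $d_v$ and the eigenvalue $\lambda$ all refer to $F$.

**Weights.** Taking a Perron eigenvector on each connected component gives a positive vector $\phi$ with $\sum_{u\sim v}\phi_u\le\lambda\phi_v$ for all $v$. Set $w_v=\phi_v^{2/q}$. For each non-isolated $v$, concavity of $s\mapsto s^{2/q}$ gives
$$
\sum_{u\sim v}w_u\le d_v\Big(\frac{\lambda\phi_v}{d_v}\Big)^{2/q}=\lambda^{2/q}d_v^{1-2/q}\,w_v. \tag{3}
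$$
For an isolated $v$, the sum is zero.

**Design and estimator.** Play the game on $F$ with these weights. The final support is independent in $\mathcal H$, so Section 2.3 provides an assignment $Z$ that reveals it. Use this assignment and report
$$
\hat\tau_S=\frac1n\sum_{v\in U}\frac{m_v}{w_v}\,x_v .
$$
Only revealed outcomes have nonzero coefficients, so $\hat\tau_S$ can be computed from the data.

*Proof of Theorem 4.1.* Apply Lemma 4.3 with $f_v=x_v/w_v$. It gives $\mathrm E[\hat\tau_S]=\frac1n\sum_{v\in U}x_v$ and
$$
\begin{aligned}
n^2\operatorname{Var}(\hat\tau_S)&=\sum_{uv\in E}w_uw_v\Big(\frac{x_u}{w_u}-\frac{x_v}{w_v}\Big)^2
\ \le\ 2\sum_{v\in U}x_v^2\sum_{u\sim v}\frac{w_u}{w_v}\\
&\le2\lambda^{2/q}\sum_{v\in U}x_v^2\,d_v^{1-2/q}
\ \le\ 2\lambda^{2/q}\,\|x\|_q^2\,\Big(\sum_{v\in U}d_v\Big)^{1-2/q}.
\end{aligned}
$$
The three inequalities are $(a-b)^2\le2a^2+2b^2$, the bound (3), and Hölder's inequality. By (1) and $\sum_{v\in U}d_v\le2n\,\bar d(F)$,
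$$
\operatorname{Var}(\hat\tau_S)\le\frac{4\,\Lambda_q(\mathcal H-S)}n. \tag{4}
$$
For $S=\emptyset$ the estimator is unbiased for $\tau$, which proves the theorem. ∎

### 4.3 Bias-Variance Tradeoff

*Proof of Theorem 4.2.* By Hölder's inequality and (1), the squared bias of $\hat\tau_S$ is
$$
\Big(\frac1n\sum_{v\in S}x_v\Big)^2\le\frac{|S|^{2-2/q}(2n)^{2/q}}{n^2}\le\frac2n\cdot\frac{|S|^{2-2/q}}{n^{1-2/q}}.
$$
Add (4) and minimize over $S$. ∎

The Main Result is the case $q=2$ of Theorem 3.2 with $T=V$, Corollary 3.4 and Theorem 4.2.

## 5 Tightness of the Upper Constant

For no value of $q$ can the constant $4$ in Theorems 4.1 and 4.2 be lowered. To see this, let $G$ have no edges and let $\tau$ be the average treatment effect. Then $\mathcal H$ is a perfect matching, so $\min_SQ_q(S,\mathcal H)\le\Lambda_q(\mathcal H)=1$. With equal weights, our procedure is Bernoulli randomization with the Horvitz–Thompson estimator.

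Sudijono, Dobriban and Tchetgen Tchetgen (2026) prove that, without interference and with outcomes in $[a,b]$, the minimax risk over all designs and estimators is $(b-a)^2(1+o(1))/n$. Since $\mathcal M_\infty\subseteq\mathcal M_q$, it follows that $\mathcal R_q\ge(4+o(1))/n$. Their result is used only for this remark.

## 6 Conclusion

The minimax bounds for network experiments reduce to a posterior variance for coin flips and a covariance identity for a fair game. The lower bounds hold for every design without constructing a mixture adapted to it. The upper bounds hold for every order in which the edges are played.

These arguments do not close the gap between the upper and lower rates, and they do not address the hardness conjectures of KHS. One further question concerns the order of play. Lemma 4.3 shows that it does not affect the variance, so it could be chosen to control the tails of the estimator or to help with variance estimation.

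## References

- Aldous, D., Lanoue, D. and Salez, J. (2015). The compulsive gambler process. *Electronic Journal of Probability* 20. arXiv:1406.1214.
- Deville, J.-C. and Tillé, Y. (1998). Unequal probability sampling without replacement through a splitting method. *Biometrika* 85, 89–101.
- Hodges, J. L. and Lehmann, E. L. (1982). Minimax estimation in simple random sampling. In *Statistics and Probability: Essays in Honor of C. R. Rao*. North-Holland.
- Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.
- Kandiros, V., Pipis, C., Daskalakis, C. and Harshaw, C. (2024). The Conflict Graph Design: Estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.
- Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.
- Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

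## Appendix: Illustration of Main Results (Corollary 1.1)

Fewer than $\sqrt{d^*+1}$ vertices of $\mathcal H$ have degree above $d^*$, and every degree is below $2n$. Hence $\bar d(\mathcal H)\le d^*+\sqrt{d^*+1}\le3d^*$. Since $9\sqrt3<16$, Corollary 3.4 and Theorem 4.1 give
$$
\frac{\sqrt{\bar d(\mathcal H)}}{16n}\le\mathcal R_2\le\frac{4\lambda(\mathcal H)}n .
$$

Let $A$ and $A_2$ be the adjacency matrices of $G$ and $G^2$, and list the vertices $(i,0)$ first. The conflict graphs of the DTE and the GATE have adjacency matrices
$$
\begin{pmatrix}0&I+A\\ I+A&A\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&I+A_2\\ I+A_2&0\end{pmatrix},
$$
respectively.

For the DTE, $\bar d(\mathcal H)=1+\frac32\bar d(G)$, and the triangle inequality for the operator norm gives $\lambda(\mathcal H)\le1+2\lambda(G)$. The $n$ vertices $(i,1)$ induce a copy of $G$, so Theorem 3.2 also gives $\mathcal R_2\ge1/(9\alpha(G))$.

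For the GATE, $\bar d(\mathcal H)=1+\bar d(G^2)$ and $\lambda(\mathcal H)=1+\lambda(G^2)$. Substituting these values proves the corollary. ∎
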